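\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[A time-convex barrier]{A time-convex barrier for an unbalanced fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsukamoto's theorem that a time-integral reaction
term persists in the fast reaction limit of an unbalanced two-component
system. The lower bound that is needed uniformly in the reaction rate comes
from one subsolution on the whole domain, built by integrating the heat
semigroup twice in time. Since this integral is convex in time, its reaction
term is bounded by a multiple of its time derivative. The argument is the
same for Dirichlet and Neumann conditions, and in both cases it gives strong
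$W^{2,1}_s$ convergence up to the boundary at positive times.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A fast reaction limit describes what remains of a reaction--diffusion system
when its reaction rate $k$ tends to infinity. If the two components are
consumed at proportional rates, the limit is typically a Stefan problem.
Hilhorst, van der Hout and Peletier \cite{HHP} showed this for a system with
one immobile component. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN}
studied the unbalanced system
\[
\partial_tu_k=\Delta u_k-ku_k^{m_1}v_k^{m_2},
\qquad
\partial_tv_k=-ku_k^{m_3}v_k^{m_4},
\]
and found that the exponents decide whether the initial interface vanishes,
moves or stays fixed. For the exponents $(m,1,1,1)$, Tsukamoto extended their
vanishing result to $m>2$ by means of an auxiliary heat equation \cite{T1},
and then to $m>1$ by a succession of annular barriers \cite{T2}.

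In \cite{T3}, Tsukamoto discovered that for $m_2=m_4-1$ and $m_1-m_3\ge1$ the
interface vanishes while the reaction term survives. The subsequent paper
\cite{T4} builds on \cite{T3} and classifies the limits for all exponents at
least one. Our purpose is to give a simpler proof of the main theorem
of~\cite{T3}.

Throughout, $\Omega\subset\R^N$ is a bounded connected open set with $C^2$
boundary, $N\ge1$, and $p,q,\alpha\ge1$. The initial data satisfy
\begin{equation}\label{eq:data}
0\le u_0,v_0\in C(\overline\Omega),\qquad
u_0v_0\equiv0,\qquad u_0\not\equiv0,\qquad v_0\not\equiv0.
\end{equation}
For $k>0$, we denote by $(u_k,v_k)$ the global nonnegative solution of
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^{p+\alpha}v_k^q
 &\text{in }\Omega\times(0,\infty),\\
\partial_tv_k=-ku_k^pv_k^{q+1}
 &\text{in }\Omega\times(0,\infty),\\
\mathcal Bu_k=0
 &\text{on }\partial\Omega\times(0,\infty),\\
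(u_k,v_k)(\cdot,0)=(u_0,v_0)
 &\text{in }\Omega.
\end{cases}
\end{equation}
Here either $\mathcal Bu=u$ for all $k$ (the Dirichlet case), or
$\mathcal Bu=\partial_\nu u$ for all $k$ (the Neumann case), with $\nu$ the
outer normal. In the Dirichlet case $u_0$ is required to vanish on
$\partial\Omega$. We write
\[
D=\{x\in\Omega:v_0(x)>0\},\qquad R_k=kv_k^q,\qquad
Q_{\tau,T}=\Omega\times(\tau,T).
\]

\begin{theorem}\label{thm:main}
The family $\{u_k\}_{k>0}$ is nonincreasing in $k$. Let $u$ be its pointwise
limit as $k\to\infty$, and let $A(x,t)=\int_0^tu(x,\sigma)^p\,d\sigma$. The
following statements hold for all $0<\tau<T<\infty$ and $1\le s<\infty$.
\begin{enumerate}
\item[(i)] $u>0$ and $A>0$ everywhere in $\Omega\times(0,\infty)$.
\item[(ii)] At every point of $\Omega\times(0,\infty)$, and in
$L^s_{\mathrm{loc}}(\Omega\times(0,\infty))$,
\[
R_k\longrightarrow\frac{\ind{D}}{qA},
\qquad
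k^{1/q}v_k\longrightarrow\ind{D}(qA)^{-1/q}.
\]
\item[(iii)] $u_k\to u$ in $W^{2,1}_s(Q_{\tau,T})$ and in
$C([\tau,T];C^1(\overline\Omega))$. In particular, the convergence is uniform
on $\overline\Omega\times[\tau,T]$, and
$u\in C(\overline\Omega\times(0,\infty))$.
\item[(iv)] $\mathcal Bu=0$ on $\partial\Omega\times(0,\infty)$, and
\[
\partial_tu=\Delta u-\ind{D}\frac{u^{p+\alpha}}{qA}
\quad\text{a.e. in }\Omega\times(0,\infty).
\]
\item[(v)] $u(\cdot,t)\to u_0$ in $L^2(\Omega)$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem~1.1]{T3}, under the same
hypotheses. Part (iii) is somewhat stronger: that theorem does not assert
convergence in $W^{2,1}_s$, and it asserts $C^1$ convergence only in the
Neumann case. The uniqueness result \cite[Theorem~1.2]{T3}, which needs an
extra assumption on the supports, is a separate statement and is not treated
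here.

The difficulty in Theorem~\ref{thm:main} is to bound $u_k$ from below
independently of $k$. In \cite{T3}, a one-dimensional profile is constructed,
lifted to annuli with a weight, and applied repeatedly along chains of balls.
A further barrier is used near a Neumann boundary. We replace all of these
steps by one observation. If $w$ vanishes at $t=0$ and is nondecreasing and
convex in $t$, then
\begin{equation}\label{eq:convexity}
w(t)^{p+1}
=(p+1)\int_0^tw^p\,\partial_tw\,d\sigma
\le(p+1)\,\partial_tw(t)\int_0^tw^p\,d\sigma.
\end{equation}
For such a function, with $w\le1$, the reaction term is therefore at most
$\frac{p+1}{q}\partial_tw$, whatever the value of $k$. It can be absorbed by
slowing down the heat equation by the factor $1+\frac{p+1}{q}$. Convexity is
obtained by integrating a positive solution of the slowed equation twice in
time.

The resulting barrier satisfies the boundary condition, and it yields a bound
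for the reaction term on all of $\Omega$ at positive times. Convergence then
follows from dominated convergence and one linear estimate. We need no
subsequences and no separate passage to the limit at the boundary.

Several ingredients are not new. The explicit formula for $v_k$, the
monotonicity in $k$, and the identification of the initial trace by upper and
lower barriers come from \cite{T3}. Lemma~\ref{lem:comparison} is a scalar
form of the comparison principles in \cite{T2,T3}. The idea of bounding
$u^p/A$ by comparing $u$ with the distance to the boundary appears, for the
limit problem, in \cite[Lemma~5.2]{T3}. The bump function in
Section~\ref{sec:barrier} is familiar from proofs of the strong maximum
principle; see \cite[Chapter~II]{Lieberman}. Everything that we use is proved
below, apart from three standard facts about the linear heat equation.

Section~\ref{sec:comparison} recalls these facts and treats the problem with
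$k$ fixed. The barrier is constructed in Section~\ref{sec:barrier}, and
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it.

\section{Scalar reduction, comparison, and monotonicity}
\label{sec:comparison}

Define a space $X$, with the supremum norm, and a weight $\omega$ by
\[
\begin{array}{lll}
X=\{f\in C(\overline\Omega):f|_{\partial\Omega}=0\},
&\omega(x)=\operatorname{dist}(x,\partial\Omega)
&\text{(Dirichlet case)},\\[1mm]
X=C(\overline\Omega),
&\omega(x)=1
&\text{(Neumann case)}.
\end{array}
\]
Let $\mathcal W_T$ consist of the functions
$w\in C(\overline\Omega\times[0,T])$ that belong to $W^{2,1}_s(Q_{\tau,T})$
for all $0<\tau<T$ and $s<\infty$ and satisfy $\mathcal Bw=0$ for $t>0$. Let
$S(t)$ be the heat semigroup with boundary operator $\mathcal B$. We use the
following classical facts \cite{LSU,Lieberman,Lunardi}, in which
$0<\tau<T<\infty$.

\begin{enumerate}
\item[(L1)] $S(t)$ is a strongly continuous semigroup of order-preserving
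contractions on $X$. For $f\in X$ and $g\in C([0,T];X)$, the unique solution
in $\mathcal W_T$ of $\partial_tw-\Delta w=g$, $w(0)=f$, is
\[
w(t)=S(t)f+\int_0^tS(t-\sigma)g(\sigma)\,d\sigma.
\]
\item[(L2)] For $N+2<s<\infty$, the space $W^{2,1}_s(Q_{\tau,T})$ embeds
continuously in $C([\tau,T];C^1(\overline\Omega))$, and there is a constant
$C$ such that every $w\in\mathcal W_T$ satisfies
\[
\|w\|_{W^{2,1}_s(Q_{\tau,T})}
\le C\bigl(\|w\|_{L^s(Q_{\tau/2,T})}
+\|\partial_tw-\Delta w\|_{L^s(Q_{\tau/2,T})}\bigr).
\]
\item[(L3)] If $0\le f\in X$ and $f\not\equiv0$, there are $c,C>0$ such that
$c\,\omega\le S(t)f\le C\omega$ for $\tau\le t\le T$.
\end{enumerate}

Fact (L3) is the usual consequence of the strong maximum principle and Hopf's
lemma. Indeed, $S(\cdot)f$ lies in $C([\tau,T];C^1(\overline\Omega))$, is
positive in $\Omega$, and has a negative outer normal derivative at each of
its boundary zeros. In the Neumann case there are thus no such zeros, and in
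both cases compactness gives the two bounds.

By a solution of \eqref{eq:system} we mean a nonnegative pair with
$u_k\in\mathcal W_T$ and $v_k\in C^1([0,T];C(\overline\Omega))$ for every $T$.
This class contains the one used in \cite{T3}. For $a\ge0$ and continuous
$w\ge0$, put
\[
r_k(x,a)=\frac{kv_0(x)^q}{1+qkv_0(x)^qa},\qquad
A_w=\int_0^tw^p\,d\sigma,\qquad
F_k[w]=r_k(x,A_w)\,w^{p+\alpha}.
\]
The ordinary differential equation for $v_k$ has the unique solution
$v_k=v_0(1+qkv_0^qA_{u_k})^{-1/q}$. Hence $R_k=r_k(x,A_{u_k})$, and
\eqref{eq:system} is equivalent to the scalar problem
\begin{equation}\label{eq:scalar}
\partial_tu_k-\Delta u_k+F_k[u_k]=0,\qquad
\mathcal Bu_k=0,\qquad u_k(0)=u_0.
\end{equation}
The function $r_k\ge0$ is nondecreasing in $k$. For fixed $k$ it is bounded,
and since $\partial_ar_k=-qr_k^2$, it is nonincreasing and Lipschitz in $a$,
uniformly in $x$. For $x\in\Omega$ we also have
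\begin{equation}\label{eq:rk}
a\,r_k(x,a)\le\frac1q\quad(a\ge0),
\qquad
\lim_{k\to\infty}r_k(x,a)=\frac{\ind{D}(x)}{qa}\quad(a>0).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $w,z\in\mathcal W_T$ be nonnegative, with $w(0)\le z(0)$ and
\[
\partial_tw-\Delta w+F_k[w]\le\partial_tz-\Delta z+F_k[z]
\quad\text{a.e. in }Q_{0,T}.
\]
Then $w\le z$ on $\overline\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Let $P=(w-z)_+$ and $E(t)=\max_{0\le\sigma\le t}\|P(\sigma)\|_{L^2}^2$.
Constants in this proof may depend on $k$, $w$ and $z$. Where $P>0$,
\[
F_k[z]-F_k[w]
\le\bigl(r_k(x,A_z)-r_k(x,A_w)\bigr)w^{p+\alpha}
\le C(A_w-A_z)_+
\le C\int_0^tP\,d\sigma.
\]
Multiply the differential inequality by $P$ and integrate over $\Omega$. The
boundary term vanishes under either boundary condition, so
\[
\frac{d}{dt}\|P(t)\|_{L^2}^2
\le C\|P(t)\|_{L^2}\int_0^t\|P(\sigma)\|_{L^2}\,d\sigma
\le CTE(t)
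\]
for almost every $t$. Since $P$ is continuous and $P(0)=0$, we get
$E(t)\le CT\int_0^tE\,d\sigma$. Gronwall's inequality gives $E=0$.
\end{proof}

\begin{lemma}\label{lem:existence}
For each $k>0$, problem \eqref{eq:system} has exactly one global solution.
For $0<k<l$ and $t\ge0$,
\begin{equation}\label{eq:monotone}
0\le u_l(t)\le u_k(t)\le S(t)u_0\le\|u_0\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$ and write $\overline w=\min\{w_+,\|u_0\|_\infty\}$. The map
$w\mapsto F_k[\overline w]$ sends $C([0,T];X)$ into itself and satisfies
\[
\|F_k[\overline w](t)-F_k[\overline z](t)\|_\infty
\le C_{k,T}\max_{0\le\sigma\le t}\|w(\sigma)-z(\sigma)\|_\infty.
\]
Picard iteration in the formula of (L1) therefore gives $w\in\mathcal W_T$
with $\partial_tw-\Delta w=-F_k[\overline w]$ and $w(0)=u_0$. Since
$F_k[\overline w]\ge0$, we have $w(t)\le S(t)u_0\le\|u_0\|_\infty$. Since
$F_k[\overline w]=0$ where $w<0$, testing with the negative part $w_-$ shows
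that $\|w_-(t)\|_{L^2}$ is nonincreasing, so $w\ge0$. Thus $\overline w=w$,
and $w$ solves \eqref{eq:scalar} on $[0,T]$. By Lemma~\ref{lem:comparison}
this solution is unique, and $T$ is arbitrary. Finally,
$F_k[u_l]\le F_l[u_l]$ for $k<l$, so the same lemma gives $u_l\le u_k$.
\end{proof}

\section{A time-convex barrier}\label{sec:barrier}

The next lemma supplies both the positivity of the limit and its initial
trace.

\begin{lemma}\label{lem:barrier}
Let $T>0$, $x_0\in\Omega$ and $0<b<u_0(x_0)$. There is a nonnegative
$w\in\mathcal W_T$, independent of $k$, such that $w(x_0,0)=b$ and
\[
w\le u_k\quad\text{on }\overline\Omega\times[0,T]\quad\text{for every }k>0.
\]
Moreover, for each $\tau\in(0,T)$ there is $c>0$ such that $w\ge c\,\omega$ on
$\overline\Omega\times[\tau,T]$.
\end{lemma}

\begin{proof}
Take a ball $B_\rho(x_0)\Subset\Omega$ on which $u_0\ge b$, and put
\[
\zeta=\Bigl(1-\frac{|x-x_0|^2}{\rho^2}\Bigr)_+,\qquad
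\varphi=b\zeta^2,\qquad
\mu=\frac{(N+2)^2}{2\rho^2},\qquad
\kappa=1+\frac{p+1}{q}.
\]
Then $\varphi\in W^{2,\infty}(\Omega)$ has compact support, and
$0\le\varphi\le u_0$. In particular, $\varphi=0$ on $D$ by \eqref{eq:data}.
Also $\Delta\varphi\ge-\mu\varphi$ almost everywhere, because inside the ball
\[
\Delta\varphi+\mu\varphi
=\frac{b}{\rho^2}\bigl(8-4(N+2)\zeta\bigr)+\mu b\zeta^2
=\frac{b}{2\rho^2}\bigl(4-(N+2)\zeta\bigr)^2.
\]

Define
\begin{equation}\label{eq:barrier}
U(t)=\int_0^t(t-\sigma)\,S(\sigma/\kappa)\varphi\,d\sigma,
\qquad
w=e^{-(\mu+1)t}\varphi+\varepsilon U,
\end{equation}
where $\varepsilon>0$ is so small that
$\varepsilon\kappa T\le e^{-(\mu+1)T}$ and $\varepsilon U\le1$ on
$\overline\Omega\times[0,T]$. We have $U(0)=\partial_tU(0)=0$ and
$\partial_t^2U=S(t/\kappa)\varphi\ge0$. Thus $U$ is nonnegative,
nondecreasing and convex in $t$. By (L3), for $\tau\le t\le T$,
\[
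w(t)\ge\varepsilon U(\tau)
\ge\varepsilon\int_{\tau/2}^{\tau}(\tau-\sigma)\,
S(\sigma/\kappa)\varphi\,d\sigma
\ge c\,\omega.
\]

It remains to compare $w$ with $u_k$. After the substitution
$\sigma\mapsto t-\sigma$, the definition of $U$ is Duhamel's formula for
$\partial_tU=\kappa^{-1}\Delta U+t\varphi$. By (L1) with time rescaled, $U$
belongs to $\mathcal W_T$ and solves this equation. Hence
$w\in\mathcal W_T$, and almost everywhere in $Q_{0,T}$,
\begin{equation}\label{eq:linear-part}
\partial_tw-\Delta w
\le\bigl(\varepsilon\kappa t-e^{-(\mu+1)t}\bigr)\varphi
-(\kappa-1)\,\varepsilon\,\partial_tU
\le-\frac{p+1}{q}\,\varepsilon\,\partial_tU.
\end{equation}
If $x\in D$, then $w(x,\cdot)=\varepsilon U(x,\cdot)\le1$ on $[0,T]$, and
\eqref{eq:convexity} applies to this function. Using also $\alpha\ge1$ and
\eqref{eq:rk}, we find
\begin{equation}\label{eq:reaction-part}
F_k[w]\le r_k(x,A_w)\,w^{p+1}
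\le(p+1)\,r_k(x,A_w)A_w\,\partial_tw
\le\frac{p+1}{q}\,\varepsilon\,\partial_tU.
\end{equation}
If $x\in\Omega\setminus D$, then $F_k[w]=0$, and the same upper bound holds
because $\partial_tU\ge0$. Adding \eqref{eq:linear-part} and
\eqref{eq:reaction-part} gives $\partial_tw-\Delta w+F_k[w]\le0$ for every
$k>0$. Since $w(0)=\varphi\le u_0$, Lemma~\ref{lem:comparison} yields
$w\le u_k$.
\end{proof}

\section{Uniform estimates and proof of the main theorem}\label{sec:main}

The barrier has the same size near $\partial\Omega$ as the upper bound
$S(t)u_0$. This is why the reaction term is bounded up to the boundary.

\begin{lemma}\label{lem:uniform}
For $0<\tau<T<\infty$ there are $c,C>0$, independent of $k$, such that
\[
c\,\omega\le u_k\le C\omega,\qquad
0\le R_k\le C\omega^{-p},\qquad
0\le F_k[u_k]\le C
\quad\text{on }\Omega\times[\tau,T].
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:barrier} at any point of $\Omega$ where $u_0>0$. Together
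with \eqref{eq:monotone} and (L3), it gives $c\,\omega\le u_k\le C\omega$ for
$\tau/2\le t\le T$. Hence $A_{u_k}\ge\frac\tau2(c\,\omega)^p$ for
$\tau\le t\le T$. By \eqref{eq:rk}, $R_k\le1/(qA_{u_k})\le C\omega^{-p}$
there, and so $F_k[u_k]=R_ku_k^{p+\alpha}\le C\omega^\alpha\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:monotone}, the family $\{u_k\}$ is nonincreasing in $k$ and
converges at every point of $\overline\Omega\times[0,\infty)$ to a function
$u$ with $0\le u(t)\le S(t)u_0$. The lower bound in Lemma~\ref{lem:uniform}
passes to $u$, which proves (i).

By dominated convergence, $A_{u_k}\to A$ at every point. Since $A>0$ and $r_k$
is monotone in $a$, the limit in \eqref{eq:rk} gives
$R_k=r_k(x,A_{u_k})\to\ind{D}/(qA)$ at every point of
$\Omega\times(0,\infty)$. By Lemma~\ref{lem:uniform}, the functions $R_k$ and
$k^{1/q}v_k=R_k^{1/q}$ are locally bounded there, uniformly in $k$. Dominated
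convergence now gives (ii).

Let $s>N+2$. The functions $u_k$ and $F_k[u_k]$ converge pointwise on
$Q_{\tau/2,T}$, and they are uniformly bounded on this set by
Lemma~\ref{lem:uniform}. Therefore
\begin{equation}\label{eq:Ls-limit}
u_k\longrightarrow u,\qquad
F_k[u_k]\longrightarrow\ind{D}\frac{u^{p+\alpha}}{qA}
\qquad\text{in }L^s(Q_{\tau/2,T}).
\end{equation}
By (L2) and \eqref{eq:scalar},
\[
\|u_k-u_l\|_{W^{2,1}_s(Q_{\tau,T})}
\le C\bigl(\|u_k-u_l\|_{L^s(Q_{\tau/2,T})}
+\|F_k[u_k]-F_l[u_l]\|_{L^s(Q_{\tau/2,T})}\bigr),
\]
and the right-hand side tends to zero as $k,l\to\infty$. Thus $u_k\to u$ in
$W^{2,1}_s(Q_{\tau,T})$ and, by the embedding in (L2), in
$C([\tau,T];C^1(\overline\Omega))$. H\"older's inequality covers the smaller
values of $s$, so (iii) holds. Using (iii) and \eqref{eq:Ls-limit}, we may let
$k\to\infty$ in the equation and the boundary condition of \eqref{eq:scalar}.
This gives (iv).

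Finally, fix $x_0\in\Omega$. From $0\le u(t)\le S(t)u_0$ we obtain
\[
0\le\liminf_{t\downarrow0}u(x_0,t)
\le\limsup_{t\downarrow0}u(x_0,t)\le u_0(x_0).
\]
If $0<b<u_0(x_0)$, the barrier of Lemma~\ref{lem:barrier} is continuous, lies
below $u$, and equals $b$ at $(x_0,0)$. Hence the lower limit is at least $b$.
It follows that $u(x_0,t)\to u_0(x_0)$ for every $x_0\in\Omega$. Since $u$ is
bounded, (v) follows by dominated convergence.
\end{proof}

\end{document}
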